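\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Isotopic spindles and colourings of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Skew lines, spindles, linking numbers, permutation graphs,
Gallai colourings}

\begin{abstract}
We give a short and self-contained proof of the isotopy classification
of spindles, conjectured by Crapo and Penne and established by Bacher
and Garber.

Two isotopic spindles define four linear orders on one set of lines.
We colour each pair of lines by comparing these orders and show that
at most two colours occur, unless the four orders have a non-trivial
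common interval. The classification follows by induction.
\end{abstract}

\maketitle

\section{Introduction}

A {\it skew configuration} is a finite set of lines in $\R^3$, no two
of which are coplanar. An {\it isotopy} moves the lines continuously
and keeps them pairwise skew. The problem of classifying skew
configurations up to isotopy goes back to Viro \cite{V}; see \cite{VD}
and \cite{CP} for background.

A skew configuration of $n$ lines is a {\it spindle} if its lines meet
one further oriented line, the {\it axis}. Number them $L_1,\dots,L_n$
along the axis. An open half-plane making a half-turn around the axis
encounters each of them once, say $L_i$ in position $\sigma(i)$. We
call $\sigma$ the {\it spindle-permutation}. A configuration isotopic
to this spindle is a {\it spindle-configuration} described by $\sigma$.

Two permutations of $\{1,\dots,n\}$ are {\it spindle-equivalent} if one
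passes from the first to the second by a sequence of the following
operations:
\begin{enumerate}
\item Replace $\sigma$ by $i\mapsto s+\sigma(i+t)$, where $s,t$ are
integers and sums are taken modulo $n$.
\item If $\sigma$ preserves $\{1,\dots,k\}$, replace it on this set by
the map $i\mapsto k+1-\sigma(k+1-i)$.
\item If $\sigma$ preserves $\{1,\dots,k\}$, replace it on this set by
$\sigma^{-1}$.
\end{enumerate}

Our aim is a simple proof of the following theorem of Bacher and Garber
\cite{BG}, which settled Conjecture 59 of Crapo and Penne \cite{CP}:

\begin{thm}\label{main}
The spindle-configurations described by permutations $\sigma$ and $\mu$
are isotopic if and only if $\sigma$ and $\mu$ are spindle-equivalent.
\end{thm}

The proof also gives the combinatorial form of this result (switching
classes are defined in Section \ref{linking}):

\begin{cor}\label{maincor}
Two spindles have the same switching class if and only if their
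permutations are spindle-equivalent.
\end{cor}

The difficulty lies in passing from an isotopy to the operations
(1)--(3). Bacher and Garber first recover the blocks of a permutation,
up to equivalence, from its linking matrix. For a permutation without
non-trivial blocks they delete a line and distinguish three subcases.
The last one requires a classification of the permutations in which
every deletion creates a block of size two.

We never analyse a single permutation. Two isotopic spindles give four
linear orders on the same set, and we look only for intervals common to
all four. After a normalization, a pair of lines can be placed in these
orders in four ways, which we regard as colours. The colours obey a
rule on triangles. Two short applications of this rule show that,
without a non-trivial common interval, two of the four orders are equal
or opposite. The required operations can then be read off.

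\medskip

The argument is related to earlier work as follows:
\begin{enumerate}
\item[(a)] {\it Permutation graphs.} Our combinatorial statement,
Theorem \ref{orders}, describes all representations of a permutation
graph. Such descriptions are known consequences of Gallai's theory of
modular decomposition \cite{Ga}, see for instance \cite{CS} and
\cite{KZ}. That route rests on the theorem that a prime graph has at
most two transitive orientations, recently given a short proof by
Brignall, Mandrick and Vatter \cite{BMV}. One must then also handle
non-prime graphs, whose modules need not be blocks. Our proof needs
neither step.

\item[(b)] {\it Gallai colourings.} Colourings obeying our triangle
rule are called transitive in \cite{ABGLMR}. Lemmas \ref{component} and
\ref{cut} are ordered versions of results of Gallai on colourings
without three-coloured triangles, see \cite{Ga} and \cite{GS}. The
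order allows us to prove each of them in a few lines. What is new, to
our knowledge, is the use of the colouring by four orders to classify
spindles.

\item[(c)] {\it Spindles.} The isotopy in Proposition \ref{KM} is due
to Khashin and Mazurovskii \cite[Theorem 3.2]{KM}. We learned it from
\cite{BG}, together with the normalization which puts one line first
in all orders. Contracting a block, as in Subsection \ref{reducible},
is also a step of \cite{BG}.
\end{enumerate}
No result of these papers is used without proof.

\medskip

The remaining sections have the following content:

Section \ref{linking} recalls linking numbers.

Section \ref{spindles} encodes spindles by pairs of orders and realizes
the operations (1)--(3) by isotopies.

Section \ref{isotopic} contains the colouring argument, which gives the
converse.

\section{Linking numbers and switching classes}\label{linking}

Let $L=p+\R u$ and $L'=p'+\R u'$ be skew lines, oriented by $u$ and
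$u'$. The sign
$$\lk(L,L')=\sign\det(u,u',p'-p)\in\{\pm1\}$$
is independent of the points $p,p'$ and symmetric in $L,L'$. It is
constant during an isotopy since the determinant never vanishes.
Reversing the orientation of one line changes this sign. The
{\it triple linking number}
$$\lk(L,L',L'')=\lk(L,L')\,\lk(L',L'')\,\lk(L'',L)$$
is therefore an isotopy invariant of three unoriented skew lines.

The signs $\lk(L,L')$ of a labelled and oriented configuration form its
{\it linking matrix}, with zeros on the diagonal. The {\it switching
class} is the set of matrices obtained from all labellings and
orientations. It is an isotopy invariant. Two configurations with the
same switching class can be labelled so that their triple linking
numbers agree.

\section{Spindles}\label{spindles}

\subsection{Pairs of orders}

Let $V$ be a set of $n$ labels. We identify a linear order $a$ on $V$
with the function on pairs of distinct elements given by
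$$a(x,y)=\begin{cases}+1&\text{if $x$ precedes $y$,}\\
-1&\text{if $y$ precedes $x$.}\end{cases}$$
Thus $-a$ is the opposite order. The pointwise product $ab$ of two
orders is symmetric in $x,y$ and records where they agree. The
{\it permutation} of a pair $(a,b)$ sends the rank of each element in
$a$ to its rank in $b$.

A spindle labelled by $V$ defines a pair $(a,b)$, where $a$ is the
order along the axis and $b$ is the order in which the half-plane
encounters the lines. The permutation of this pair is the
spindle-permutation. We let the half-plane turn in the positive sense;
the other convention replaces all spindles by their mirror images and
does not affect Theorem \ref{main}.

Conversely, given $(a,b)$, choose real numbers $\alpha_x$ increasing
along $a$ and $\beta_x$ increasing along $b$. Let $C(a,b)$ be the
spindle formed by the horizontal lines
$$L_x=\{(s,\beta_xs,\alpha_x)\mid s\in\R\},\qquad x\in V,$$
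of height $\alpha_x$ and slope $\beta_x$. Different choices of these
numbers give isotopic spindles, by linear interpolation.

Every spindle with pair $(a,b)$ is isotopic to $C(a,b)$, labels
included. Indeed, after a rigid motion its axis is the third coordinate
axis and the half-plane sweeps out the points with positive first
coordinate. The lines lie in distinct planes through the axis and meet
the axis in distinct points. They remain skew while we turn each of
them, in its plane and around its point on the axis, until it is
horizontal.

Orienting the lines of $C(a,b)$ by increasing $s$, we find
\begin{equation}\label{lk}
\lk(L_x,L_y)=\sign\big((\alpha_y-\alpha_x)(\beta_y-\beta_x)\big)
=ab(x,y).\tag{$*$}
\end{equation}

\subsection{Spindle moves}\label{moves}

An {\it interval} of an order is a set of consecutive elements. A
{\it block} of $(a,b)$ is a set which is an interval of both orders. We
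consider three {\it moves} on pairs:
\begin{enumerate}
\item A {\it circular move} transfers the last element of one of the
two orders to the first place of that order.
\item The {\it reversal} of a block $B$ replaces $(a,b)$ by $(-a,-b)$
inside $B$.
\item The {\it exchange} of a block $B$ replaces $(a,b)$ by $(b,a)$
inside $B$.
\end{enumerate}
Reversals and exchanges leave the elements outside $B$ in their places.
We call both of them {\it reflections}.

These moves generate spindle-equivalence on the associated
permutations. Indeed, products of circular moves give the operations
(1) of the introduction. Reflections of a block which comes first in
both orders give the operations (2) and (3). Any other block can be
brought to the front of both orders by circular moves, reflected there,
and brought back.

A reflection preserves the product $ab$. A circular move transferring
$x$ changes the sign of $ab(x,y)$ for all $y\neq x$, and changes no
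other value. By \eqref{lk}, {\it all moves preserve triple linking
numbers.}

\begin{prop}[Khashin--Mazurovskii]\label{KM}
If $ab=cd$, then $C(a,b)$ and $C(c,d)$ are isotopic.
\end{prop}

\begin{proof}
Associate to a real $2\times2$ matrix $M$ the line
$$L(M)=\Big\{\Big(s,M\binom s1\Big)\ \Big|\ s\in\R\Big\}
\subset\R\times\R^2.$$
Two such lines $L(M),L(M')$ meet if and only if $M-M'$ annihilates a
vector $\binom s1$. They are parallel if and only if it annihilates
$\binom10$. Hence they are skew if $M-M'$ is invertible.

Let $\alpha_x,\beta_x,\gamma_x,\delta_x$ be the ranks of $x$ in
$a,b,c,d$, and set
$$M_x(t)=\begin{pmatrix}(1-t)\beta_x&-t\gamma_x\\
t\delta_x&(1-t)\alpha_x\end{pmatrix},\qquad 0\leq t\leq1.$$
For $x\neq y$, the determinant of $M_y(t)-M_x(t)$ equals
$$(1-t)^2(\alpha_y-\alpha_x)(\beta_y-\beta_x)
+t^2(\gamma_y-\gamma_x)(\delta_y-\delta_x).$$
It never vanishes, since the coefficients of $(1-t)^2$ and $t^2$ have
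the same sign. The lines $L(M_x(t))$ thus form an isotopy from $C(a,b)$
to the lines $\{(s,-\gamma_x,\delta_xs)\mid s\in\R\}$. A quarter-turn
around the first coordinate axis carries these onto $C(c,d)$.
\end{proof}

\begin{cor}\label{easy}
If two pairs are related by moves, their spindles are isotopic.
\end{cor}

\begin{proof}
Proposition \ref{KM} covers reflections. For a circular move in $b$,
rotate $C(a,b)$ around its axis until the largest slope has just passed
through infinity and become the smallest. The heights do not change.
A circular move in $a$ is a circular move in $b$ preceded and followed
by the exchange of the block $V$.
\end{proof}

\section{Isotopic spindles}\label{isotopic}

The converse rests on the following statement about linear orders.

\begin{thm}\label{orders}
Let $a,b,c,d$ be linear orders on a finite set $V$ such that $ab=cd$.
Then a sequence of reflections transforms $(a,b)$ into $(c,d)$.
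\end{thm}

\begin{cor}\label{labelled}
If two spindles labelled by $V$ have the same triple linking numbers,
then their pairs $(a,b)$ and $(c,d)$ are related by moves.
\end{cor}

\begin{proof}
Choose $o\in V$. After circular moves, which preserve triple linking
numbers, $o$ comes first in all four orders. Then $ab(o,x)=cd(o,x)=1$
for all $x\neq o$. By \eqref{lk}, the triple linking number of the
lines labelled $o,x,y$ equals $ab(x,y)$ in the first spindle and
$cd(x,y)$ in the second. Hence $ab=cd$, and Theorem \ref{orders}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
Spindles with spindle-equivalent permutations are isotopic by Corollary
\ref{easy}. Isotopic spindles have the same switching class. Finally,
spindles with the same switching class have the same triple linking
numbers for suitable labellings, so their permutations are
spindle-equivalent by Corollary \ref{labelled}.
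\end{proof}

\begin{rem}
Corollary \ref{labelled} applies to labels transported along any given
isotopy. The bijection of lines induced by an isotopy is therefore
realized by moves. This is the stronger form of Theorem \ref{main}
obtained in \cite{BG}.
\end{rem}

We prove Theorem \ref{orders} by induction on $n=|V|$, the case
$n\leq1$ being trivial. Call the quadruple $(a,b,c,d)$ {\it reducible}
if some set $K$ with $2\leq|K|<n$ is an interval of all four orders,
and {\it irreducible} otherwise.

\subsection{The reducible case}\label{reducible}

Choose such a set $K$ and an element $k\in K$, and put
$W=(V\setminus K)\cup\{k\}$. By induction, a sequence of reflections
transforms the restriction of $(a,b)$ to $W$ into the restriction of
$(c,d)$.

We perform the same sequence on $V$, reading $k$ as the whole of $K$.
More precisely, as long as $K$ is a block, a block $B$ of the
restriction to $W$ gives a block in $V$, namely $B$ if $k\notin B$ and
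$B\cup K$ if $k\in B$. Reflecting this block has the required effect on
$W$. It leaves $K$ a block, since $K$ is either disjoint from the
reflected block or contained in it.

The resulting pair $(a',b')$ agrees with $(c,d)$ on $W$, and both pairs
have $K$ as a block. They can thus differ only inside $K$. We still
have $a'b'=cd$, so by induction their restrictions to $K$ are related
by reflections. A block of the restriction to $K$ is also a block in
$V$. These reflections therefore transform $(a',b')$ into $(c,d)$.
\hfill$\Box$

\subsection{The irreducible case}\label{irreducible}

Identify $V$ with $\{1,\dots,n\}$, where $n\geq2$, so that $a$ is the
usual order. Give the edge $xy$ of the complete graph on $V$ the
{\it colour}
$$\chi(xy)=\big(ab(x,y),\ ac(x,y),\ ad(x,y)\big).$$
For $x<y$ this is simply $(b(x,y),c(x,y),d(x,y))$. Since $ab=cd$, the
three coordinates have product $1$, and the possible colours are
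$$(+,+,+),\qquad(+,-,-),\qquad(-,+,-),\qquad(-,-,+).$$
Any two distinct colours agree in one coordinate, and the other two
colours have the opposite sign in that coordinate.

\begin{lem}[Triangle rule]\label{triangle}
If $x<y<z$, then $xz$ has the colour of $xy$ or the colour of $yz$.
\end{lem}

\begin{proof}
By transitivity of $b,c,d$, every coordinate shared by $\chi(xy)$ and
$\chi(yz)$ is also shared by $\chi(xz)$. If $\chi(xy)=\chi(yz)$, this
determines $\chi(xz)$. Otherwise the shared coordinate excludes the
other two colours.
\end{proof}

\begin{lem}\label{component}
Consider the graph on $V$ formed by the edges of one colour. Each of
its connected components is an interval of all four orders.
\end{lem}

\begin{proof}
Call the colour blue. Let $xy$ be a blue edge in a component $K$, and
let $z\notin K$. Neither $zx$ nor $zy$ is blue. The triangle rule shows
first that $z$ does not lie between $x$ and $y$, so that
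$a(z,x)=a(z,y)$, and then that $\chi(zx)=\chi(zy)$. Hence $x$ and $y$
lie on the same side of $z$ in each of the four orders. Since $K$ is
connected, all of $K$ lies on one side of $z$ in each order.
\end{proof}

\begin{lem}\label{cut}
There exists $m$ with $1\leq m<n$ such that the edges $uv$ with
$u\leq m<v$ carry at most two colours.
\end{lem}

\begin{proof}
Call the colour of the edge $1n$ green. If all edges at $1$ are green,
take $m=1$. Otherwise let $m$ be the largest vertex such that $1m$ is
not green, and call the colour of $1m$ red.

Let $v>m$. The edge $1v$ is green, so $mv$ is green by the rule for
$1<m<v$. Now let $1<u<m$. The rule for $1<u<m$ shows that $1u$ or $um$
is red. If $1u$ is red, then $uv$ is green by the rule for $1<u<v$. If
$um$ is red, then $uv$ is red or green by the rule for $u<m<v$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{orders}]
Suppose that $(a,b,c,d)$ is irreducible. By Lemma \ref{component},
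every colour which occurs forms a connected graph on all of $V$, and
hence appears among the edges of Lemma \ref{cut}. Thus at most two
colours occur. Two colours agree in a coordinate, so one of the
functions $ab,ac,ad$ is a constant $\epsilon\in\{\pm1\}$.

If $ac=\epsilon$, then $(c,d)=(\epsilon a,\epsilon b)$. If
$ad=\epsilon$, then $(c,d)=(\epsilon b,\epsilon a)$. In both cases at
most two reflections of the block $V$ suffice.

If $ab=\epsilon$, then $b=\epsilon a$ and $d=\epsilon c$. Every
interval of $a$ is a block, and its reversal preserves the relation
$b=\epsilon a$. Reverse an interval to bring the first element of $c$
to the first place of $a$, then another to bring the second element to
the second place, and so on. This transforms $(a,\epsilon a)$ into
$(c,\epsilon c)=(c,d)$.
\end{proof}

\begin{rem}
The proof shows that $n-1$ reflections suffice in Theorem \ref{orders}.
In the irreducible case, either $ab$ is constant and we use at most
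$n-1$ reversals, or $n\geq3$ and we use at most two reflections. In the
reducible case the inductive bounds add up to
$(|W|-1)+(|K|-1)=n-1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABGLMR}
R. M. Adin, A. Berenstein, J. Greenstein, J.-R. Li, A. Marmor and
Y. Roichman, {\it Transitive and Gallai colorings},
arXiv:2309.11203 (2023).

\bibitem{BG}
R. Bacher and D. Garber, {\it Spindle-configurations of skew lines},
Geom. Topol. {\bf 11} (2007), 1049--1081; arXiv:math/0205245.

\bibitem{BMV}
R. Brignall, S. Mandrick and V. Vatter, {\it Chains and unique
transitive orientations of prime graphs}, arXiv:2609.08057 (2026).

\bibitem{CS}
S. Cockburn and Y. Song, {\it The homomorphism poset of $K_{2,n}$},
arXiv:1008.1736 (2010).

\bibitem{CP}
H. Crapo and R. Penne, {\it Chirality and the isotopy classification of
skew lines in projective 3-space}, Adv. Math. {\bf 103} (1994), 1--106.

\bibitem{Ga}
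T. Gallai, {\it Transitiv orientierbare Graphen}, Acta Math. Acad. Sci.
Hungar. {\bf 18} (1967), 25--66.

\bibitem{GS}
A. Gy\'arf\'as and G. Simonyi, {\it Edge colorings of complete graphs
without tricolored triangles}, J. Graph Theory {\bf 46} (2004),
211--216.

\bibitem{KM}
S. I. Khashin and V. F. Mazurovskii, {\it Stable equivalence of real
projective configurations}, Amer. Math. Soc. Transl. (2) {\bf 173}
(1996), 119--140.

\bibitem{KZ}
P. Klav\'{\i}k and P. Zeman, {\it Automorphism groups of comparability
graphs}, arXiv:1506.05064 (2015).

\bibitem{V}
O. Ya. Viro, {\it Topological problems concerning lines and points of
three-dimensional space}, Soviet Math. Dokl. {\bf 32} (1985), 528--531.

\bibitem{VD}
O. Ya. Viro and Yu. V. Drobotukhina, {\it Configurations of skew
lines}, Leningrad Math. J. {\bf 1} (1990), 1027--1050.

\end{thebibliography}

\end{document}
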